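\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\sym}{sym}

\title[Minimal hypersurfaces with constant scalar curvature]{Minimal hypersurfaces with constant scalar curvature in low-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

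\begin{document}

\begin{abstract}
The second gap problem asks whether a minimal hypersurface $M^m$ of $\s^{m+1}$ with constant $|A|^2>m$ must satisfy $|A|^2\geq 2m$. It is open for every $m\geq4$, and the best bound available so far is $|A|^2>8m/5$. In the first part of the paper we derive an inequality involving $\trace A^3$ and $\trace A^4$ for complete minimal hypersurfaces with constant scalar curvature. In the second part we use it to prove that $|A|^2>36/5$ when $m=4$, which halves the range left open in this dimension. We also obtain $|A|^2>17/2$ when $m=5$ and $|A|^2>39/4$ when $m=6$. We do not reach the conjectured value $2m$. Finally, we prove Chern's conjecture in $\s^5$, in its isoparametric form, for complete hypersurfaces with nonnegative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M^m\hookrightarrow\s^{m+1}$ be a minimal hypersurface of the unit sphere with shape operator $A$. The Gauss equation gives
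\[
\Scal=m(m-1)-|A|^2\,,
\]
so the scalar curvature is constant precisely when $|A|^2$ is. In this case the identity of Simons \cite{Simons} reads
\begin{equation}\label{eq:simons}
|\nabla A|^2=|A|^2\left(|A|^2-m\right).
\end{equation}
Hence either $M^m$ is totally geodesic or $|A|^2\geq m$, and the value $m$ characterizes the minimal Clifford tori (see \cite{CdCK,Lawson}).

\emph{Chern's conjecture} states that, for compact $M^m$, the possible constant values of $|A|^2$ form a discrete set. Its isoparametric form asks whether such a hypersurface must have constant principal curvatures. Since a minimal isoparametric hypersurface of degree $\ell$ has $|A|^2=(\ell-1)m$, one is led to the \emph{second gap problem}: does $|A|^2>m$ imply $|A|^2\geq2m$?\\

For $m=3$ the answer is affirmative by the work of Peng and Terng \cite{PT}, and Chang \cite{Chang} proved that the hypersurface is isoparametric. For $m\geq4$ the problem is open. The first bound, $m+1/(12m)$, is also due to Peng and Terng. It was raised to $4m/3$ by Yang and Cheng \cite{YC}, to $10m/7$ by Suh and Yang \cite{SY}, to $85m/59$ by Chen \cite{Chen} and to $3m/2$ by Cheng, Li, Wei and Yin \cite{CLWY}. To our knowledge, the best result at present is that of Li, Xu, Xu and Zhao \cite{LXXZ}:
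\begin{equation}\label{eq:known}
|A|^2>m\quad\Longrightarrow\quad|A|^2>\frac{8m}{5}\qquad(m\geq4).
\end{equation}
The last two results hold for complete hypersurfaces.

Much more is known if further symmetric functions of the principal curvatures are constant. For constant $\trace A^3$ the sharp bound $2m$ holds (see \cite{Guan} and the references in \cite{LXXZ}). A compact minimal hypersurface of $\s^5$ with constant scalar curvature is isoparametric if it also has constant $\trace A^3$ (see \cite{HXZ}), and the case of constant Gauss--Kronecker curvature is treated in \cite{DK,GLLY}.\\

Branding, Montaldo, Nistor, Oniciuc and Ratto \cite{BMNOR} noticed that the conformal-biharmonic equation contains $\trace A^3$, and therefore fixes this power sum as soon as the mean and scalar curvatures are constant. In low dimensions very few power sums determine the characteristic polynomial of $A$. In this way, with the help of a theorem of Tang and Yan \cite{TY}, they obtained rigidity in $\s^4$ and $\s^5$.

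In the second gap problem no equation fixes $\trace A^3$. We use the information available at a maximum of
\[
\trace A^4-\text{const}\cdot\left(\trace A^3\right)^2,
\]
and then exploit the fact that in dimension four the first four power sums determine all the others. Our main result is the following.

\begin{theorem}\label{teo-m=4}
Let $\varphi:M^4\hookrightarrow\s^5$ be a complete minimal hypersurface with constant scalar curvature. If $|A|^2>4$, then
\[
|A|^2>\frac{36}{5}\,.
\]
\end{theorem}

For $m=4$ the bound in \eqref{eq:known} is $32/5$ and the conjectured one is $8$. Thus Theorem~\ref{teo-m=4} removes one half of the remaining interval. The same method improves \eqref{eq:known} in the next two dimensions, where the previous bounds are $8$ and $48/5$.

\begin{theorem}\label{teo-m=5,6}
Let $\varphi:M^m\hookrightarrow\s^{m+1}$ be a complete minimal hypersurface with constant scalar curvature and $|A|^2>m$.
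\begin{enumerate}
\item[(i)] If $m=5$, then $|A|^2>17/2$.
\item[(ii)] If $m=6$, then $|A|^2>39/4$.
\end{enumerate}
\end{theorem}

Under a sign condition on the Ricci curvature we obtain a full classification in $\s^5$. It requires neither compactness nor any assumption on $\trace A^3$ or on the number of distinct principal curvatures.

\begin{theorem}\label{teo-ricci}
Let $\varphi:M^4\hookrightarrow\s^5$ be a complete minimal hypersurface with constant scalar curvature and $\Ric\geq0$. Then $M^4$ is isoparametric and, up to isometries, $\varphi(M^4)$ is one of the following:
\begin{enumerate}
\item[(i)] the totally geodesic $\s^4$;
\item[(ii)] one of the minimal Clifford tori
\[
\s^1\left(\frac12\right)\times\s^3\left(\frac{\sqrt3}{2}\right),\qquad
\s^2\left(\frac1{\sqrt2}\right)\times\s^2\left(\frac1{\sqrt2}\right).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
These results do not solve the second gap problem without extra assumptions. The intervals $(36/5,8)$, $(17/2,10)$ and $(39/4,12)$ remain open for $m=4,5,6$ respectively, and we claim no improvement of \eqref{eq:known} for $m\geq7$.
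\end{remark}

\begin{remark}
The general scheme of the proof is not ours. The auxiliary function and the symmetrization $u$ of $\nabla^2A$ go back to Yang and Cheng \cite{YC}. The use of the vanishing of the gradient of that function is due to \cite{CLWY}, and the tensors against which we test $u$ appear in \cite{CLWY,LXXZ}.

The new step is to test $u$ against the \emph{trace-free parts} of these tensors. This uses the whole identity for $\trace u$, and not only its component along $A$. It produces a mixed term, which the vanishing of the gradient allows us to evaluate. Moreover, for $m=4$ the norm of the main test tensor can be computed exactly from $\trace A^3$ and $\trace A^4$.
\end{remark}

The paper is organized as follows. Section~\ref{sec-prelim} collects the pointwise identities and estimates. In Section~\ref{sec-main} we establish our main inequality. Theorem~\ref{teo-m=4} is proved in Section~\ref{sec-m=4}, and Theorems~\ref{teo-m=5,6} and \ref{teo-ricci} in Section~\ref{sec-others}.\\

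{\small\emph{Notations}. Hypersurfaces are immersed, connected, oriented and without boundary, and $m\geq4$. We use $\Delta=\trace\nabla^2$. Components refer to an orthonormal basis with $Ae_i=\lambda_ie_i$ at the point under consideration, and
\[
h_{ijk}=(\nabla_kA)_{ij}\,,\qquad h_{ijkl}=(\nabla_l\nabla_kA)_{ij}\,.
\]
Norms of tensors are sums over all ordered indices, and $\sym$ is the average over all permutations of the indices. For a symmetric tensor, $\trace$ is the contraction of two indices.}

\section{Minimal hypersurfaces with constant scalar curvature}\label{sec-prelim}

Let $M^m$ be minimal in $\s^{m+1}$, with $|A|^2$ equal to a constant $S>m$. We rescale the ambient metric so that
\[
\trace A=0\,,\qquad|A|^2=1\,.
\]
The ambient curvature is then $c=1/S$, and we put
\[
t=1-mc=\frac{S-m}{S}\in(0,1)\,.
\]
We shall use the quantities
\begin{gather*}
y=\trace A^3,\qquad\Phi=A^2-yA-\frac1m\Id,\\
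f=|\Phi|^2=\trace A^4-y^2-\frac1m\,,\qquad K=\trace\left(A^2\Phi^2\right).
\end{gather*}
Note that $\Phi$ is orthogonal to $\Id$ and to $A$, so that $\trace(A^2\Phi)=f$. We also set
\[
\cA=\sum_{i,j,k}\lambda_i^2h_{ijk}^2\,,\qquad
\cB=\sum_{i,j,k}\lambda_i\lambda_jh_{ijk}^2\,,\qquad
\cC=\sum_{i,j,k}\lambda_ih_{ijk}^2\,.
\]
The tensor $h=(h_{ijk})$ is symmetric by the Codazzi equation, and
\begin{equation}\label{eq:traces}
\sum_ih_{iik}=0\,,\qquad\sum_i\lambda_ih_{iik}=0\,.
\end{equation}
For a tangent vector $b$ we write $h(b)_{ij}=\sum_kh_{ijk}b_k$. We define two vectors $D$ and $E$ by
\[
D_k=\sum_i\lambda_i^2h_{iik}=\sum_i\Phi_{ii}h_{iik}\,,\qquad
E_k=\sum_i\lambda_i\Phi_{ii}h_{iik}\,.
\]

In our normalization Simons' equation gives $\Delta A=-tA$ and $|h|^2=t$. Consequently,
\begin{equation}\label{eq:f3f4}
\begin{aligned}
\grad y&=3D\,,&\qquad\Delta y&=3(2\cC-ty)\,,\\
\grad\trace A^4&=4(E+yD)\,,&\qquad\Delta\trace A^4&=4\left(2\cA+\cB-t\trace A^4\right).
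\end{aligned}
\end{equation}
We shall also need the identity of Peng and Terng \cite{PT} (see also \cite[Section~2]{LXXZ}), valid for every minimal hypersurface with constant scalar curvature. After rescaling, it reads
\begin{equation}\label{eq:PT}
|\nabla^2A|^2=\big(1-(2m+3)c\big)\,t+3(\cA-2\cB)\,.
\end{equation}

Let $u=\sym\nabla^2A$. The next lemma is known (see \cite{YC,CLWY}); we include its short proof.

\begin{lemma}\label{lem-u}
We have
\begin{align}
|u|^2&=3(\cA-2\cB)-\frac32f-t\left(1-2t+\frac3m-\frac{3t}{2m}\right),\label{eq:norm-u}\\
\trace u&=-\frac t2A\,,\label{eq:tr-u}\\
\langle u,A\otimes\Phi\rangle&=\frac f2-\cA+y\,\cC+\frac tm\,,\label{eq:u-APhi}\\
\langle u,h\otimes b\rangle&=-\frac32\langle AD,b\rangle\quad\text{for every vector }b\,.\label{eq:u-hb}
\end{align}
\end{lemma}

\begin{proof}
Put $\tau_{ij}=(\lambda_i-\lambda_j)(c+\lambda_i\lambda_j)$. The Ricci identity and the Gauss equation give
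\[
h_{ijkl}-h_{ijlk}=\tau_{ij}\left(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}\right).
\]
Hence $h_{ijkl}=u_{ijkl}$ unless the four indices form two distinct pairs, and
\begin{equation}\label{eq:h-u}
h_{iikk}=h_{ikik}=h_{kiik}=u_{iikk}+\frac12\tau_{ik}\,.
\end{equation}
It follows that
\[
|\nabla^2A|^2-|u|^2=\frac32\sum_{i<j}\tau_{ij}^2
=\frac32\left(\trace A^4-y^2-2c+mc^2\right)=\frac32\left(f+\frac{t^2}{m}\right).
\]
Together with \eqref{eq:PT} and $c=(1-t)/m$, this proves \eqref{eq:norm-u}.

Next, we differentiate the constant functions $\trace A$, $|A|^2$ and $|h|^2$ and obtain
\[
\sum_ih_{iikl}=0\,,\qquad
\sum_i\lambda_ih_{iikk}=-\sum_{i,j}h_{ijk}^2\,,\qquad
\sum_{i,j,k}h_{ijk}h_{ijkl}=0\,.
\]
On the other hand, using \eqref{eq:traces} for the last sum,
\[
\sum_i\tau_{ik}=t\lambda_k\,,\qquad
\sum_i\lambda_i\tau_{ik}=-\Phi_{kk}-\frac tm\,,\qquad
\sum_i\tau_{il}h_{iil}=\lambda_lD_l\,.
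\]
Substituting \eqref{eq:h-u} in the previous three identities, we find \eqref{eq:tr-u}, \eqref{eq:u-hb} and
\[
\sum_i\lambda_iu_{iikk}=-\sum_{i,j}h_{ijk}^2+\frac12\left(\Phi_{kk}+\frac tm\right).
\]
Multiplying by $\Phi_{kk}$ and summing over $k$ yields \eqref{eq:u-APhi}.
\end{proof}

For $z\in\R$ let
\[
\cW(z)=\sum_{i,j,k}(\lambda_i+\lambda_j+\lambda_k-z)^2h_{ijk}^2=3(\cA+2\cB)-6z\,\cC+tz^2\,.
\]
Part (b) of the following lemma is equivalent to \cite[Lemma~2.2]{CLWY}.

\begin{lemma}\label{lem-h}
\quad
\begin{enumerate}
\item[(a)] For every vector $b$ we have $|h(b)|^2\leq\frac{m}{m+2}\,t\,|b|^2$. Moreover,
\begin{equation}\label{eq:budget}
|D|^2\leq\frac{m}{m+2}\,tf\,.
\end{equation}
\item[(b)] For every $z\in\R$,
\[
\cW(z)\geq12\sum_k\frac{D_k^2}{q(\lambda_k)}\,,\qquad\text{where}\quad q(\lambda)=1+\frac{2m}{m+2}\lambda^2\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here we may use any orthonormal basis, and we take $b=e_1$. Put
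\[
s_1=h_{111}^2\,,\qquad s_2=\sum_{j>1}h_{11j}^2\,,\qquad s_3=\sum_{j,k>1}h_{1jk}^2\,.
\]
Then $|h(b)|^2=s_1+2s_2+s_3$ and $t\geq s_1+3s_2+3s_3$, while $s_1\leq(m-1)s_3$ because $h$ is trace-free. Thus
\[
mt-(m+2)|h(b)|^2\geq2(m-1)s_3-2s_1+(m-4)s_2\geq0\,.
\]
Now \eqref{eq:budget} follows from $|D|^2=\langle h(D),\Phi\rangle\leq\sqrt f\,|h(D)|$.

(b) The symmetric tensor $Y_{ijk}=(\lambda_i+\lambda_j+\lambda_k-z)h_{ijk}$ is trace-free by \eqref{eq:traces}, and $\langle Y,A\otimes b\rangle=2\langle D,b\rangle$. Let $Z=\sym(A\otimes b)$, so that $\trace Z=\frac23Ab$. Its trace-free part $Z_0$ satisfies
\[
|Z_0|^2=\frac{|b|^2+2|Ab|^2}{3}-\frac{3}{m+2}|\trace Z|^2=\frac13\sum_kq(\lambda_k)b_k^2\,.
\]
We conclude by taking $b_k=6D_k/q(\lambda_k)$ in $|Y|^2\geq2\langle Y,Z_0\rangle-|Z_0|^2$.
\end{proof}

Finally, we need some algebraic relations between $y$, $f$ and $K$. Inequality \eqref{eq:domain} and the matrix used in its proof are taken from \cite[Lemma~2.1]{CLWY}.

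\begin{lemma}\label{lem-algebra}
We have
\begin{gather}
2f+\frac{m-1}{m-2}\,y^2\leq1-\frac2m\,,\label{eq:domain}\\
K\leq f\left(1-\frac2m-f-y^2\right).\label{eq:K-general}
\end{gather}
If $m=4$, then $4f+3y^2\leq1$ and
\begin{equation}\label{eq:K-four}
K=\frac f4-y^2\left(\frac13-f-y^2\right)\leq\frac f4-\frac{y^2f}{3}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ act on $\R^m$, and consider the vectors
\[
v_1=\frac1{\sqrt m}(1,\dots,1)\,,\qquad v_2=(\lambda_1,\dots,\lambda_m)\,,\qquad v=(\Phi_{11},\dots,\Phi_{mm})\,.
\]
They are mutually orthogonal, $|v_1|=|v_2|=1$, $|v|^2=f$, and
\[
\Lambda v_1=\frac{v_2}{\sqrt m}\,,\qquad\Lambda v_2=\frac{v_1}{\sqrt m}+yv_2+v\,.
\]
Let $\Lambda'$ be the compression of $\Lambda$ to $\{v_1,v_2\}^\perp$. From $\trace\Lambda=0$ and $|\Lambda|^2=1$ we get
\[
\trace\Lambda'=-y\,,\qquad|\Lambda'|^2=1-\frac2m-y^2-2f\,.
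\]
Then \eqref{eq:domain} is the inequality $(\trace\Lambda')^2\leq(m-2)|\Lambda'|^2$. Since $\Lambda v=fv_2+\Lambda'v$, we also have $K=|\Lambda v|^2\leq f^2+f|\Lambda'|^2$, which is \eqref{eq:K-general}.

If $m=4$, Newton's identities give
\[
\trace A^5=\frac56\,y\,,\qquad\trace A^6=\frac34\trace A^4+\frac{y^2}{3}-\frac18\,.
\]
We substitute these, together with $\trace A^4=f+y^2+\frac14$, in
\[
K=\trace A^6-2y\trace A^5+\left(y^2-\frac12\right)\trace A^4+\frac{y^2}{2}+\frac1{16}
\]
and obtain the equality in \eqref{eq:K-four}. The inequality follows from $4f+3y^2\leq1$, which is \eqref{eq:domain} for $m=4$.
\end{proof}

\section{The main inequality}\label{sec-main}

We first bound from below the trace-free part of $u$. Let $T$ be a symmetric $4$-tensor such that $\trace T$ is itself trace-free. Then its trace-free part is
\[
T_0=T-\frac{6}{m+4}\sym(\trace T\otimes\Id)\,,
\]
and for two such tensors
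\begin{equation}\label{eq:tracefree}
\langle T_0,T'_0\rangle=\langle T,T'\rangle-\frac{6}{m+4}\langle\trace T,\trace T'\rangle\,.
\end{equation}
In particular, \eqref{eq:norm-u} and \eqref{eq:tr-u} give
\begin{equation}\label{eq:norm-u0}
|u_0|^2=3(\cA-2\cB)-\frac32f-t\left(1-2t+\frac3m-\frac{6t}{m(m+4)}\right).
\end{equation}

\begin{lemma}\label{lem-test}
For every $\alpha\in\R$,
\begin{equation}\label{eq:test}
\begin{aligned}
|u_0|^2\geq{}&\alpha\left(1+\frac{4t}{m+4}\right)f-2\alpha\left(\cA-y\,\cC-\frac tm\right)
-\alpha^2\left(\frac f6+\frac{2mK}{3(m+4)}\right)\\
&+\frac{m+4}{4(m+1)t}\left|(3+\alpha)AD-\frac{4\alpha}{m+4}E\right|^2.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\sym(A\otimes\Phi)$ and $T=\sym(h\otimes b)$, where $b$ is a vector to be chosen. Using \eqref{eq:traces} and $\trace(A\Phi)=0$ we compute
\begin{gather*}
\trace X=\frac23A\Phi\,,\qquad\trace T=\frac12h(b)\,,\\
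|X|^2=\frac{f+4K}{6}\,,\qquad|T|^2=\frac{t|b|^2+3|h(b)|^2}{4}\,,\qquad\langle X,T\rangle=\frac12\langle AD,b\rangle\,.
\end{gather*}
Both $\trace X$ and $\trace T$ are trace-free, and $\langle A,h(b)\rangle=0$. Therefore \eqref{eq:tracefree} and Lemma~\ref{lem-u} yield
\begin{align*}
\langle u_0,X_0\rangle&=\left(\frac12+\frac{2t}{m+4}\right)f-\cA+y\,\cC+\frac tm\,,\\
\langle u_0,T_0\rangle&=-\frac32\langle AD,b\rangle\,,\\
|X_0|^2&=\frac f6+\frac{2mK}{3(m+4)}\,,\\
\langle X_0,T_0\rangle&=\frac12\langle AD,b\rangle-\frac{2}{m+4}\langle E,b\rangle\,.
\end{align*}
Moreover, by Lemma~\ref{lem-h}(a),
\[
|T_0|^2=\frac14\left(t|b|^2+\frac{3(m+2)}{m+4}|h(b)|^2\right)\leq\frac{m+1}{m+4}\,t\,|b|^2\,.
\]
Expanding $|u_0-\alpha X_0+T_0|^2\geq0$ we obtain
\[
|u_0|^2\geq2\alpha\langle u_0,X_0\rangle-\alpha^2|X_0|^2
+\Big\langle(3+\alpha)AD-\frac{4\alpha}{m+4}E,\,b\Big\rangle-\frac{m+1}{m+4}\,t\,|b|^2\,.
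\]
It remains to maximize the right-hand side over $b$.
\end{proof}

From now on $M^m$ is complete. For a constant $\kappa$ we consider the function
\[
\Psi=\trace A^4-\frac{2\kappa}{3}\,y^2\,.
\]
It is bounded, and the Ricci curvature of $M^m$ is bounded from below. By the Omori--Yau maximum principle \cite{Omori,Yau} there is a sequence of points along which $|\grad\Psi|\to0$ and $\limsup\Delta\Psi\leq0$.

The tensors $A$, $h$ and, by \eqref{eq:PT}, $\nabla^2A$ are bounded. After passing to a subsequence, their components in principal bases converge. We call the limits the \emph{limit data associated with} $\kappa$, and we keep the same symbols for them. All the pointwise relations proved above hold for the limit data. In addition, \eqref{eq:f3f4} gives
\begin{gather}
E=(\kappa-1)\,y\,D\,,\label{eq:gradPsi}\\
0\geq2\cA+\cB-t\left(f+y^2+\frac1m\right)-\kappa\left(2y\,\cC-ty^2+3|D|^2\right).\label{eq:lapPsi}
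\end{gather}

\begin{proposition}\label{prop-main}
The limit data associated with $\kappa$ satisfy, for every $\alpha\geq0$,
\begin{equation}\label{eq:main}
\begin{aligned}
0\geq{}&C_0-C_1y^2-\left(4+\frac{4\alpha}{3}-\frac{4\alpha}{m+4}\right)f\\
&+\frac1t\left[\left(\frac32+\alpha-\frac{\alpha^2}{6}\right)f-\frac{2m\alpha^2}{3(m+4)}K\right]
+\frac1t\sum_kG(\lambda_k)D_k^2\,,
\end{aligned}
\end{equation}
where
\begin{align*}
C_0&=1-2t+\frac{2\alpha-3}{3m}-\frac{6t}{m(m+4)}\,,\\
C_1&=\frac{\big(4\kappa(3+\alpha)-3\alpha\big)^2}{9(15+2\alpha)}-\frac43(3+\alpha)(\kappa-1)\,,\\
G(\lambda)&=\frac{4(15+2\alpha)}{3\,q(\lambda)}
+\frac{m+4}{4(m+1)t}\left((3+\alpha)\lambda-\frac{4\alpha(\kappa-1)}{m+4}\,y\right)^2-4\kappa(3+\alpha)\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $V$ denote the last term of \eqref{eq:test}. Eliminating $|u_0|^2$ between \eqref{eq:norm-u0} and \eqref{eq:test}, we find
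\begin{align*}
0\geq{}&-(3+2\alpha)\cA+6\cB+2\alpha y\,\cC
+\left(\frac32+\alpha-\frac{\alpha^2}{6}+\frac{4\alpha t}{m+4}\right)f\\
&-\frac{2m\alpha^2}{3(m+4)}K+t\left(1-2t+\frac{3+2\alpha}{m}-\frac{6t}{m(m+4)}\right)+V\,.
\end{align*}
We add $\frac43(3+\alpha)$ times \eqref{eq:lapPsi}. Setting
\[
w=\frac{15+2\alpha}{9}\,,\qquad\zeta=\frac{4\kappa(3+\alpha)-3\alpha}{15+2\alpha}\,,
\]
the terms containing $\cA$, $\cB$ and $\cC$ add up to
\[
3w(\cA+2\cB)-6w\zeta y\,\cC=w\,\cW(\zeta y)-w\zeta^2ty^2\,.
\]
Now we bound $\cW(\zeta y)$ by Lemma~\ref{lem-h}(b), insert \eqref{eq:gradPsi} in $V$ and divide by $t$. This gives \eqref{eq:main}.
\end{proof}

To estimate $G$ we shall use two elementary inequalities, valid for $q>0$, $s\in\R$ and $0<a_1<a_2$:
\begin{equation}\label{eq:elementary}
\frac1q\geq2s-s^2q\,,\qquad
a_2(\lambda-\mu)^2-a_1\lambda^2\geq-\frac{a_1a_2}{a_2-a_1}\,\mu^2\,.
\end{equation}

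\section{Proof of Theorem~\ref{teo-m=4}}\label{sec-m=4}

For $m=4$, substituting \eqref{eq:K-four} in \eqref{eq:main} gives
\begin{equation}\label{eq:main-four}
\begin{aligned}
0\geq{}&\frac34+\frac\alpha6-\frac{35t}{16}-C_1y^2-\left(4+\frac{5\alpha}{6}\right)f\\
&+\frac1t\left[\left(\frac32+\alpha-\frac{\alpha^2}{4}\right)f+\frac{\alpha^2}{9}\,y^2f\right]
+\frac1t\sum_kG(\lambda_k)D_k^2\,.
\end{aligned}
\end{equation}
We also note that in this dimension
\begin{equation}\label{eq:q-four}
(1-\lambda^2)\,q(\lambda)=(1-\lambda^2)\left(1+\frac43\lambda^2\right)\leq\frac{49}{48}\,.
\end{equation}

Suppose, by contradiction, that $4<S\leq36/5$, that is, $0<t\leq4/9$. We choose
\[
\kappa=\frac76\,,\qquad\alpha=\frac83\,,
\]
so that $C_1=8890/14823<3/5$.

First we control the last term of \eqref{eq:main-four}. Since $t\leq4/9$,
\[
G(\lambda)\geq\frac{244}{9\,q(\lambda)}+\frac{289}{10}\left(\lambda-\frac{2y}{51}\right)^2-\frac{238}{9}\,.
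\]
As $49/48<244/238$, it follows from \eqref{eq:q-four} and \eqref{eq:elementary} that
\[
G(\lambda)\geq\frac{289}{10}\left(\lambda-\frac{2y}{51}\right)^2-\frac{238}{9}\lambda^2
\geq-\frac{68782}{221}\cdot\frac{4y^2}{2601}\geq-\frac{y^2}{2}\,.
\]
By \eqref{eq:budget}, the last term of \eqref{eq:main-four} is therefore at least $-y^2f/3$.

The square bracket in \eqref{eq:main-four} equals $\frac{43}{18}f+\frac{64}{81}y^2f$, which is nonnegative. Hence we may replace $t$ by $4/9$ in the remaining terms, and we obtain
\[
0\geq\frac29-\frac{61}{72}f-\frac35y^2+\left(\frac{16}{9}-\frac13\right)y^2f\,.
\]
On the other hand, $4f+3y^2\leq1$ by Lemma~\ref{lem-algebra}, and so
\[
\frac{61}{72}f+\frac35y^2\leq\frac{61}{288}\left(4f+3y^2\right)\leq\frac{61}{288}<\frac29\,.
\]
This contradiction proves the theorem.\qed

\section{The proofs of Theorems~\ref{teo-m=5,6} and \ref{teo-ricci}}\label{sec-others}

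\begin{proof}[Proof of Theorem~\ref{teo-m=5,6}]
Suppose that the conclusion fails. Then $0<t\leq t_0$, where $t_0=7/17$ if $m=5$ and $t_0=5/13$ if $m=6$. By \eqref{eq:domain}, $y^2\leq9/20$ in the first case and $y^2\leq8/15$ in the second. We fix the limit data associated with $\kappa=7/6$, and we use $\alpha=2$ or $\alpha=8/3$ according to the size of $y^2$. The corresponding values of $C_1$ are $994/1539$ and $8890/14823$.

We begin with $G$. We replace $t$ by $t_0$ and apply the first inequality in \eqref{eq:elementary}, with $s=3/4$ if $\alpha=2$ and $s=5/6$ if $\alpha=8/3$. This gives
\[
G(\lambda)\geq G_0-a_1\lambda^2+a_2(\lambda-\mu)^2,
\]
with the constants in the following table. The second inequality in \eqref{eq:elementary}, together with the bound on $y^2$, then shows that $G\geq-\gamma$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cccc|c}
m&\alpha&G_0&a_1&a_2&\mu&\gamma\\\hline
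5&2&5/12&20.36&22.76&4y/135&0\\
5&8/3&-7/81&26.90&29.24&16y/459&0.28\\
6&2&5/12&21.38&23.21&2y/75&0\\
6&8/3&-7/81&28.25&29.81&8y/255&0.38
\end{array}
\]
Here $a_1$ has been rounded up and $a_2$ down. By \eqref{eq:budget}, the last term of \eqref{eq:main} is at least $-\gamma mf/(m+2)$.

Next, by \eqref{eq:K-general}, the square bracket in \eqref{eq:main} is at least $pf+p'f(f+y^2)$, where
\[
p=\frac32+\alpha-\frac{\alpha^2}{6}-\frac{2(m-2)\alpha^2}{3(m+4)}\,,\qquad p'=\frac{2m\alpha^2}{3(m+4)}\,.
\]
In the four cases $p$ equals $35/18$, $227/162$, $53/30$ and $293/270$. Since these numbers are positive, we may again replace $t$ by $t_0$. We arrive at
\[
0\geq C_0-C_1y^2-C_2f+C_3f(f+y^2)\,,
\]
where $C_0$ is evaluated at $t_0$ and
\[
C_2=4+\frac{4\alpha}{3}-\frac{4\alpha}{m+4}-\frac{p}{t_0}+\frac{\gamma m}{m+2}\,,\qquad C_3=\frac{p'}{t_0}\,.
\]
The inequality remains true if we round $C_0$, $C_3$ down and $C_1$, $C_2$ up, as in the table below. Minimizing over $f\in\R$, we deduce that $P(y^2)\leq0$, where
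\[
P(\eta)=C_0-C_1\eta-\frac{(C_2-C_3\eta)^2}{4C_3}\,.
\]
The last column gives lower bounds for $P$ at the two endpoints of the interval $I$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cccc|c|c}
m&\alpha&C_0&C_1&C_2&C_3&I&P\text{ on }\partial I\\\hline
5&2&0.188&0.646&1.056&3.59&[0,1/4]&0.11,\ \ 0.02\\
5&8/3&0.277&0.6&3.168&6.39&[1/4,9/20]&0.03,\ \ 0.003\\
6&2&0.247&0.646&1.274&4.16&[0,1/3]&0.14,\ \ 0.03\\
6&8/3&0.3219&0.6&3.953&7.39&[1/3,8/15]&0.04,\ \ 0.001
\end{array}
\]
Since $P$ is concave, it is positive on the whole of $I$. For each $m$ the two intervals cover all the possible values of $y^2$, and we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-ricci}]
Let $S$ be the constant value of $|A|^2$. If $S\leq4$, then \eqref{eq:simons} gives $S=0$ or $S=4$, and $\nabla A=0$. By \cite{CdCK,Lawson} and completeness, $\varphi(M^4)$ is one of the hypersurfaces in the statement. It remains to exclude $S>4$. In this case Theorem~\ref{teo-m=4} gives $t>4/9$.

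In the normalization of Section~\ref{sec-prelim} the eigenvalues of $\Ric$ are $3c-\lambda_i^2$. Thus our hypothesis becomes
\[
\lambda_i^2\leq\frac34(1-t)\,,\qquad i=1,\dots,4\,.
\]
Summing over $i$ we get $t\leq2/3$. Now put $x_j=\lambda_1+\lambda_{j+1}$ for $j=1,2,3$. The numbers $\pm\lambda_i$ are the eight numbers $(\pm x_1\pm x_2\pm x_3)/2$. Hence $x_1^2+x_2^2+x_3^2=1$ and
\[
f+y^2=\trace A^4-\frac14=\sum_{i<j}x_i^2x_j^2\,,\qquad
\sum_{i<j}|x_ix_j|=2\max_i\lambda_i^2-\frac12\,.
\]
It follows that, at every point,
\begin{equation}\label{eq:rho}
f+y^2\leq\rho^2,\qquad\text{where}\quad\rho=1-\frac{3t}{2}\,.
\end{equation}
We apply \eqref{eq:main-four} with $\kappa=1$, discarding the nonnegative term in $y^2f$. Since $t\leq2/3$,
\[
G(\lambda)\geq\frac{4(15+2\alpha)}{3\,q(\lambda)}+\frac35(3+\alpha)^2\lambda^2-4(3+\alpha)\,.
\]
We distinguish two cases.\\

\textbf{Case $4/9<t\leq3/5$}.\quad We take $\alpha=4$. By \eqref{eq:q-four} we have $G(\lambda)\geq\left(\frac{147}{5}-28\right)\lambda^2\geq0$, and \eqref{eq:main-four} gives
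\[
0\geq\frac{17}{12}-\frac{35t}{16}-\left(\frac{22}{3}-\frac{3}{2t}\right)f-\frac{256}{207}\,y^2\,.
\]
The expression in parentheses is larger than $256/207$, so \eqref{eq:rho} implies
\[
0\geq\frac{17}{12}-\frac{35t}{16}-\left(\frac{22}{3}-\frac{3}{2t}\right)\rho^2
=\frac{176\rho^3-157\rho^2+36\rho-1}{24(1-\rho)}\,,
\]
with $1/10\leq\rho<1/3$. The derivative of the cubic in the numerator is positive at $1/10$ and negative at $1/3$. Therefore the minimum of the cubic on $[1/10,1/3]$ is attained at an endpoint. Its values there are $603/500$ and $2/27$, both positive, which is a contradiction.\\

\textbf{Case $3/5\leq t\leq2/3$}.\quad We take $\alpha=6$. From $1/q(\lambda)\geq1-\frac43\lambda^2$ we get $G(\lambda)\geq\left(\frac{243}{5}-48\right)\lambda^2\geq0$. Since $\rho\leq1/10$, inequalities \eqref{eq:main-four} and \eqref{eq:rho} give
\[
0\geq\frac74-\frac{35t}{16}-\left(9+\frac{3}{2t}\right)f-\frac43y^2\geq\frac{7}{24}-\frac{23}{200}>0\,.
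\]
This is again a contradiction, and the proof is complete.
\end{proof}

\end{document}
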